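\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\Lb}{\Lambda_b^0}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The allowed angular moments of the electroweak penguin decay $\Lb\to ph^-\ell^+\ell^-$ for arbitrary dihadron spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the angular moments of polarized $\Lb\to ph^-\ell^+\ell^-$ decays, $h\in\{\pi,K\}$, with no restriction on the dihadron spin. For massless leptons we determine exactly which moments can be produced by decay amplitudes. One family of $3\times3$ matrix inequalities is necessary and sufficient, and there are no hidden relations. The proof sharpens Woronowicz's theorem on positive maps to the smallest possible number of terms, which is the number supplied by the proton spin and the lepton chirality. We obtain the sharp model-independent range of the $\Lb$ polarization, and a finite semidefinite test for the moments up to any given order. In $\Lb\to J/\psi\,ph^-$, by contrast, three relations appear. There we solve for the magnitude of the polarization and for the twelve amplitudes, up to the proton spin basis, at a single generic point of the Dalitz plot.
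\end{abstract}

\maketitle

\section{Introduction}

The LHC produces $\Lb$ baryons in large numbers, and LHCb now uses them for angular studies of the $b\to s\ell^+\ell^-$ transition. The $pK^-$ final state is convenient because all four tracks come from one vertex. The price is a dihadron spectrum made of many overlapping states of different spin and parity. LHCb has measured 46 angular moments of $\Lb\to pK^-\mu^+\mu^-$~\cite{LHCbpK} and has recently analyzed the $\Lambda(1520)$ region~\cite{LHCb1520}. The polarization $P_b$ at the LHC is compatible with zero~\cite{LHCbpol}, but $Z$ decays would provide polarized samples, which carry many more observables.

Dey~\cite{Dey} listed the 32 orthonormal moments for a polarized $\Lb$ and a spin-1/2 dihadron. That work noted that amplitude ambiguities can induce relations among the moments, as they do for mesons~\cite{HoferMatias}. It also solved for $P_b$ and the amplitudes of $\Lb\to\Lambda J/\psi$, and left higher spins open. The ground-state $\Lambda$ is treated in Refs.~\cite{Boer,BlakeKreps} and spin 3/2 in Ref.~\cite{DGNB}. The most general published distribution we know is that of Beck, Blake and Kreps~\cite{BBK}, with 178 terms for interfering spins $J\le5/2$.

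These calculations express the moments through amplitudes. In this work we solve the converse problem: which moments come from amplitudes at all, and what do they determine when the spin content is unknown? For the rare decay, Theorems~\ref{th:rank} and~\ref{th:region} give the exact allowed region and the exact range of $P_b$. Theorem~\ref{th:finite} turns this into a finite test, which applies in particular to the 178 moments. Theorem~\ref{th:psi} extends the algebraic solution of Ref.~\cite{Dey} to $\Lb\to J/\psi\,ph^-$. It needs no spin cutoff, which matters because pentaquarks in the $J/\psi\,p$ channel~\cite{Pc} feed every $pK^-$ partial wave.

Positivity domains of spin observables, including the role of partial transposition, are reviewed in Ref.~\cite{Artru}. The domain for unpolarized production of dileptons through a vector state is given in Ref.~\cite{Faccioli}, and Ref.~\cite{Li} applies the partial transpose to the $J/\psi\Lambda$ spin state. A joint determination of polarization and couplings within a resonance model was demonstrated for $\Lambda_c^+\to pK^-\pi^+$ in Ref.~\cite{Marangotto}. To our knowledge, neither the region found here nor the model-free solution of Sec.~\ref{sec:psi} has been given before.

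\section{The angle conventions}

We use the five angles of Ref.~\cite{Dey}. In the $\Lb$ rest frame, $\theta$ is the angle between the polarization axis and the dihadron direction $\hat z$. The proton has helicity angles $(\theta_h,\phi_h)$ and the lepton $(\theta_\ell,\phi_\ell)$, in back-to-back frames with a common $\hat y$ axis. We set $c=\cos\theta_h$ and $\chi=\phi_h+\phi_\ell$, and collect four of the angles into two unit vectors,
\begin{align}
\bm n&=(\sin\theta\cos\phi_h,\,-\sin\theta\sin\phi_h,\,\cos\theta),\nonumber\\
\bm l&=(\sin\theta_\ell\cos\chi,\,\sin\theta_\ell\sin\chi,\,\cos\theta_\ell).
\end{align}
The phase-space element is $d\Omega=dc\,d\Omega_n\,d\Omega_l$. The dilepton mass squared $q^2$ and the dihadron mass $m_{ph}$ are held fixed unless stated otherwise. As in Ref.~\cite{Dey}, the leptons in the rare decay are massless and couple through vector and axial-vector currents.

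\subsection{The decay amplitudes for $\Lb\to ph^-\ell^+\ell^-$}

Let $\lambda=\pm\frac12$ be the $\Lb$ spin along $\hat z$, $\kappa=0,\pm1$ the dilepton helicity and $\lambda_p$ the proton helicity. The dihadron helicity is then $\mu=\lambda+\kappa$. With $\eta=-1$ for the left-handed and $\eta=+1$ for the right-handed lepton current, the amplitude is
\begin{align}
\mathcal A^\eta_{\lambda_p\lambda}&=\sum_\kappa M^\eta_{\lambda_p;\lambda\kappa}(c)\,e^{i(\mu\phi_h+\kappa\phi_\ell)}\,d^1_{\kappa\eta}(\theta_\ell),\\
M^\eta_{\lambda_p;\lambda\kappa}(c)&=\sum_{J\ge|\mu|}\sqrt{J+\tfrac12}\;H^{J,\eta}_{\lambda_p;\lambda\kappa}\,d^J_{\mu\lambda_p}(\theta_h).\label{eq:pw}
\end{align}
The amplitudes $A$, $B$, $C$ of Ref.~\cite{Dey} correspond to $\kappa=0,-2\lambda,2\lambda$. The dihadron decay couplings and phase-space factors are absorbed in $H$.

Both parities can occur for each $J$, so the two values of $\lambda_p$ have independent coefficients. For fixed $\mu$ and $\lambda_p$, the functions $\sqrt{J+1/2}\,d^J_{\mu\lambda_p}$ are a complete orthonormal set in $c$. Arbitrary spin content therefore means that the 24 functions $M(c)$ are arbitrary square-integrable functions.

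It helps to trade $\kappa$ for a Cartesian index through
\begin{equation}
(v_1,v_2,v_3)=\Big(\frac{v_--v_+}{\sqrt2},\ \frac{i(v_++v_-)}{\sqrt2},\ v_{\kappa=0}\Big).
\end{equation}
Contracting the amplitudes with a vector $v\in\mathbb C^3$ gives $2\times2$ matrices, with rows $\lambda_p$ and columns $\lambda$. We write them as $L(v)=\sum_iv_iL_i$ for $\eta=-1$ and $R(v)=\sum_iv_iR_i$ for $\eta=+1$. The lepton factor $e^{i\kappa\chi}d^1_{\kappa\eta}$ becomes the vector $\epsilon$ for $\eta=-1$ and $-\bar\epsilon$ for $\eta=+1$, where a bar denotes complex conjugation and
\begin{equation}
\epsilon=\frac1{\sqrt2}\begin{pmatrix}\cos\theta_\ell\cos\chi-i\sin\chi\\ \cos\theta_\ell\sin\chi+i\cos\chi\\-\sin\theta_\ell\end{pmatrix}.
\end{equation}
It satisfies $2\bar\epsilon_i\epsilon_j=\delta_{ij}-l_il_j+i\varepsilon_{ijk}l_k$.

\section{The differential rate}

The $\Lb$ density matrix is $\frac12[1+P_b(\sigma_1\sin\theta+\sigma_3\cos\theta)]$. Absorbing the remaining phase $e^{i\lambda\phi_h}$ turns it into $\rho=\frac12(1+P_b\,\bm n\cdot\bm\sigma)$. The sum over $\lambda_p$ and $\eta$ gives a rate proportional to $\tr[\rho\,T(\epsilon)]$, with
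\begin{align}
T(v)&=L(v)^\dagger L(v)+R(\bar v)^\dagger R(\bar v)=\sum_{i,j}\bar v_iv_jT_{ij},\nonumber\\
T_{ij}&=L_i^\dagger L_j+R_j^\dagger R_i .\label{eq:T}
\end{align}
The indices of the right-handed term are transposed. Expand $T_{ij}=w^0_{ij}+\sum_{a=1}^3w^a_{ij}\sigma_a$ and put $u^a=P_bw^a$. Then $w^0$ and the $u^a$ are Hermitian $3\times3$ matrices, and
\begin{equation}
\frac{d\Gamma}{d\Omega}=\frac{3}{16\pi^2}\;\epsilon^\dagger\big(w^0+\bm n\cdot\bm u\big)\epsilon .\label{eq:rate}
\end{equation}

We call their 36 real entries the \emph{local moments}. They depend on $c$ and are obtained by weighting events:
\begin{equation}
\begin{pmatrix}w^0_{ij}\\u^a_{ij}\end{pmatrix}=\int d\Omega_n\,d\Omega_l\,\frac{d\Gamma}{d\Omega}\begin{pmatrix}1\\3n_a\end{pmatrix}G_{ij},\label{eq:weights}
\end{equation}
where $G_{ij}=2\delta_{ij}-5l_il_j-i\varepsilon_{ijk}l_k$. This follows from the spherical averages $\langle l_il_j\rangle=\delta_{ij}/3$ and $\langle l_il_jl_kl_m\rangle=(\delta_{ij}\delta_{km}+\delta_{ik}\delta_{jm}+\delta_{im}\delta_{jk})/15$. In particular $d\Gamma/dc=\tr w^0$.

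\subsection{Moments for arbitrary spin}

The usual moments are projections onto the orthonormal functions
\begin{equation}
\sqrt{N+\tfrac12}\;d^N_{m+m',0}(\theta_h)\,Y_{jm}(\theta,\phi_h)\,Y_{j'm'}(\theta_\ell,\chi),\label{eq:basis}
\end{equation}
with $j\le1$, $j'\le2$ and $N\ge|m+m'|$. Their expressions in terms of $H$ follow in the standard way~\cite{Gratrex,BBK} from
\begin{equation}
d^J_{\mu\lambda_p}d^{J'}_{\mu'\lambda_p}=(-1)^{\mu-\lambda_p}\sum_NC^{N,\mu'-\mu}_{J'\mu',\,J-\mu}C^{N0}_{J'\lambda_p,\,J-\lambda_p}d^N_{\mu'-\mu,0}.
\end{equation}
If $J\le J_{\max}$, only $N\le2J_{\max}$ occurs. The sum of $|m+m'|$ over the 36 choices of $(j,m,j',m')$ is 38. For $J_{\max}\ge3/2$ there are thus $36(2J_{\max}+1)-38$ functions, which reproduces the 178 of Ref.~\cite{BBK} at $J_{\max}=5/2$.

\section{Existence and ambiguities of the amplitude solutions}

\subsection{A single point in phase space}

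Equation~\eqref{eq:T} shows that $T(v)$ is positive semidefinite for every complex $v$. Woronowicz~\cite{Woronowicz} proved the converse for matrices $L_i$ and $R_i$ with an unrestricted number of rows. This does not suffice here, because the proton spin provides only two rows for each. We need the following stronger statement.

\begin{theorem}\label{th:rank}
Let $T_{ij}$, $1\le i,j\le3$, be complex $2\times2$ matrices with $T_{ij}^\dagger=T_{ji}$. There exist $2\times2$ matrices $L_i$, $R_i$ satisfying Eq.~\eqref{eq:T} if and only if $T(v)\ge0$ for all $v\in\mathbb C^3$.
\end{theorem}

Equivalently, every positive map between $2\times2$ and $3\times3$ matrices is a sum of two Kraus terms and two transposed Kraus terms. The total of four is optimal. With $r$ and $r'$ rows, $T$ depends on at most $12(r+r')-r^2-r'^2$ real parameters, which is at most $31<36$ when $r+r'\le3$. For maps between $2\times2$ matrices, a bound of four terms is proved in Ref.~\cite{AubrunSzarek}.

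The proof does not use Woronowicz's theorem. It follows the continuity method of Hilbert for ternary quartics~\cite{Hilbert}, in the form given by Blekherman, Plaumann, Sinn and Vinzant~\cite{BPSV}. The new steps are the computation of the differential and of the singular set for the mixed form in Eq.~\eqref{eq:T}.

Let $\Phi:\mathbb R^{48}\to\mathbb R^{36}$ be the map $(L,R)\mapsto T$. Let $\mathcal C$ be the cone $T(v)\ge0$. Its interior $\mathcal C^\circ$, where $T(v)$ is definite for all $v\neq0$, is convex and dense in $\mathcal C$. The image of $\Phi$ lies in $\mathcal C$. It is closed, since $\sum_i\tr T_{ii}$ is the squared norm of $(L,R)$.

For $s,s'\in\mathbb C^2$ and $v,v'\in\mathbb C^3$, define the multilinear form
\begin{equation}
t(s,v,s',v')=\sum_{i,j}v'_iv_j\;s'^{\,T}T_{ij}\,s
\end{equation}
on the six-dimensional variety $X=\mathbb P^1\times\mathbb P^2\times\mathbb P^1\times\mathbb P^2$. Hermiticity means $t\circ\iota=\bar t$, where $\iota(s,v,s',v')=(\bar s',\bar v',\bar s,\bar v)$. If $T=\Phi(L,R)$, then
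\begin{equation}
t=a\cdot a'+b\cdot b',\label{eq:tab}
\end{equation}
with the eight bilinear forms listed in Table~\ref{tab:forms}.

\begin{table}
\centering
\begin{tabular}{l|c|c}
Pair of forms & Degree in $(s,v,s',v')$ & Number chosen\\ \hline\hline
$a=L(v)s$ & $(1,1,0,0)$ & $p_1$\\
$a'=\bar L(v')s'$ & $(0,0,1,1)$ & $p_2$\\
$b=R(v')s$ & $(1,0,0,1)$ & $p_3$\\
$b'=\bar R(v)s'$ & $(0,1,1,0)$ & $p_4$\\ \hline
\end{tabular}
\caption{The forms in Eq.~\eqref{eq:tab}. Each line has two components, one per proton helicity. In $\bar L$ and $\bar R$ only the coefficients are conjugated.}
\label{tab:forms}
\end{table}

\emph{Step 1. If the eight forms have no common zero on $X$, the differential of $\Phi$ is onto.}
It suffices to treat the complexified differential, in which $a,a',b,b'$ vary independently. We must show that every form of degree $(1,1,1,1)$ is a sum of the eight forms multiplied by forms of complementary degree.

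Without a common zero, the Koszul complex $0\to\mathcal K_8\to\dots\to\mathcal K_1\to\mathcal O(1,1,1,1)\to0$ of the eight forms is exact. Its last map is then onto on global sections provided that $H^{p-1}(X,\mathcal K_p)=0$ for $2\le p\le8$~\cite[App.~B]{Lazarsfeld}. Here $\mathcal K_p$ is a direct sum of line bundles, one for each choice of $p=p_1+p_2+p_3+p_4$ forms. Their degrees are
\begin{equation}
(1-p_1-p_3,\ 1-p_1-p_4,\ 1-p_2-p_4,\ 1-p_2-p_3),
\end{equation}
with $0\le p_i\le2$.

There is no cohomology in degree $-1$ on $\mathbb P^1$, nor in degrees $-1$ and $-2$ on $\mathbb P^2$. By the K\"unneth formula, a summand can contribute only if
\begin{gather}
p_1+p_3\ne2,\qquad p_2+p_4\ne2,\label{eq:c1}\\
p_1+p_4,\ p_2+p_3\in\{0,1,4\}.\label{eq:c2}
\end{gather}
There are three cases.
\begin{itemize}
\item Both sums in Eq.~\eqref{eq:c2} are at most one. Then $p=2$, and Eq.~\eqref{eq:c1} makes all four degrees nonnegative, so $H^1=0$.
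\item Exactly one sum is four, say $p_1=p_4=2$. Then $p_2=0$ or $p_3=0$, which contradicts Eq.~\eqref{eq:c1}. The other choice is symmetric.
\item Both sums are four. Then $p=8$, and $H^7=0$ because $\dim X=6$.
\end{itemize}
This completes Step 1.

\emph{Step 2. The exceptional values have codimension at least two.}
At a common zero of the eight forms, $t$ and all its first derivatives vanish, by Eq.~\eqref{eq:tab}. Let $\Delta$ be the set of $T\in\mathcal C^\circ$ for which $t$ has such a singular point on $X$. It is semialgebraic, and it is closed in $\mathcal C^\circ$ because $X$ is compact.

Let $\xi=(s,v,s',v')$ be a singular point. Then $t$ vanishes whenever any one of the four vectors is replaced by an arbitrary one. If $s'\propto\bar s$, replacing $v'$ by $\bar v$ gives $s^\dagger T(v)s=0$, which is impossible in $\mathcal C^\circ$. If $v'\propto\bar v$, replacing $s'$ by $\bar s$ gives the same contradiction. Hence $\xi$ and $\iota\xi$ differ in each of the four factors, and $t$ is singular at both.

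In each factor, choose a basis whose first vector comes from $\xi$ and whose second comes from $\iota\xi$. Singularity at $\xi$ removes the seven coefficients of $t$ with at least three indices equal to 1. Singularity at $\iota\xi$ removes the seven with at least three indices equal to 2. These sets are disjoint. The remaining complex space has dimension 22 and is stable under conjugation, so it contains a 22-dimensional real space of Hermitian $T$. Since $\xi$ has 12 real parameters, $\dim\Delta\le34$.

\emph{Step 3. Continuation.}
By Step 2, $\mathcal U=\mathcal C^\circ\setminus\Delta$ is open, connected and dense in $\mathcal C$. The image of $\Phi$ is relatively closed in $\mathcal U$. It is also relatively open, by Step 1 and the implicit function theorem.

It remains to see that the image meets $\mathcal U$. Vanishing at a given point of $X$ imposes eight conditions on the 48 complex coefficients of the forms, and $\dim X=6$. The forms with a common zero therefore lie in a proper algebraic subset of $\mathbb C^{48}$, which cannot contain the real slice $\mathbb R^{48}$. So Step 1 applies to some $(L,R)$, and the image contains an open set, which meets $\mathcal U$. The image thus contains $\mathcal U$ and, being closed, all of $\mathcal C$. This proves Theorem~\ref{th:rank}.

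The proof also counts the ambiguities. For every $T\in\mathcal U$, the solutions form a compact manifold of dimension $48-36=12$. Independent $U(2)$ rotations of the proton spin in $L$ and $R$ account for at most eight dimensions, so at least four further continuous ambiguities exist.

\subsection{The allowed region and the polarization}

\begin{theorem}\label{th:region}
Let $|P_b|\le1$. Integrable Hermitian matrix functions $w^0(c)$ and $\bm u(c)$ are the local moments of amplitudes of the form~\eqref{eq:pw}, with polarization $P_b$, if and only if
\begin{equation}
w^0\ge0,\qquad |P_b|\,w^0+\bm n\cdot\bm u\ge0\label{eq:main}
\end{equation}
as matrices, for every unit vector $\bm n$ and almost every $c$.
\end{theorem}

To see this, let $s$ be a unit spinor with Bloch vector $\bm n$. Then $s^\dagger T(v)s=v^\dagger(w^0+\bm n\cdot\bm w)v$. For $P_b\ne0$, Eq.~\eqref{eq:main} is therefore equivalent to $T\in\mathcal C$, with $\bm w=\bm u/P_b$. For $P_b=0$ it forces $\bm u=0$, and we may take $\bm w=0$. Theorem~\ref{th:rank} supplies amplitudes at each $c$. They can be chosen measurably, because a polynomial map has a semialgebraic right inverse on its image~\cite{BCR}. They are square integrable, because $\sum|M|^2=2\tr w^0$. Completeness then gives the expansion~\eqref{eq:pw}.

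Since $\mathcal C$ has full dimension, the 36 local moments obey no hidden relation. Moreover, the polarizations compatible with a given rare-decay distribution are exactly
\begin{equation}
P_{\min}\le|P_b|\le1,\qquad P_{\min}=\operatorname*{ess\,sup}_c\,\sup_{v}\frac{|v^\dagger\bm u\,v|}{v^\dagger w^0v},\label{eq:Pmin}
\end{equation}
where $v$ runs over complex vectors with a nonzero denominator. No analysis of the distribution can narrow this range without dynamical input.

The bound can be arbitrarily stronger than the largest visible spin asymmetry. Take $w^0=\operatorname{diag}(r,1,1)$, $u^3=\operatorname{diag}(r,0,0)$ and $u^1=u^2=0$. Then $P_{\min}=1$, while the asymmetry in Eq.~\eqref{eq:rate} never exceeds $r/(1+r)$.

The bound is saturated by a purely left-handed lepton current, to which the Standard Model is close when $C_9^{\rm eff}\simeq-C_{10}$. Suppose that $R=0$ and that the $L_i$ are not all proportional. Their span contains a nonzero singular matrix $L(v)$. Then $T(v)$ has rank one, and $P_{\min}=|P_b|$.

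Equation~\eqref{eq:main} is linear in the moments, so it remains valid after integration over any bin in $q^2$, $m_{ph}$ and $c$. It is also unchanged by rotations and reflections of $\bm n$ and $\bm l$, which act on the matrices by orthogonal transformations and transposition. In particular, it holds for the conjugate decay in the usual sign conventions.

\subsection{A finite list of moments}

An experiment measures only the moments~\eqref{eq:basis} with $N\le K$, for some $K$. Since $d^N_{m0}$ is a trigonometric polynomial of degree $N$, at fixed $P_b$ these are known linear combinations of
\begin{equation}
T^{(k)}_{ij}=\int dc\;e^{ik\theta_h}\,T_{ij}(c),\qquad|k|\le K.
\end{equation}
Consider $6\times6$ matrices $\mathcal L^{(k)}$ and $\mathcal R^{(k)}$, each made of $2\times2$ blocks labeled by $i,j$, with $\mathcal L^{(-k)}=\mathcal L^{(k)\dagger}$ and $\mathcal R^{(-k)}=\mathcal R^{(k)\dagger}$. Let $\mathcal S$ be the set of moment vectors obtained from
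\begin{gather}
T^{(k)}_{ij}=\mathcal L^{(k)}_{ij}+\mathcal R^{(k)}_{ji},\nonumber\\
\big[\mathcal L^{(k-k')}\big]_{k,k'=0}^K\ge0,\qquad\big[\mathcal R^{(k-k')}\big]_{k,k'=0}^K\ge0 .\label{eq:toep}
\end{gather}

\begin{theorem}\label{th:finite}
Fix $P_b\ne0$ and $K$. The moments of any amplitudes lie in $\mathcal S$. The convex set $\mathcal S$ has full dimension, and every interior point is reproduced exactly by amplitudes with finitely many partial waves.
\end{theorem}

We use the matrix Carath\'eodory--Toeplitz theorem~\cite{BW}: a finite block Toeplitz matrix is positive semidefinite if and only if its blocks are Fourier coefficients of a positive matrix measure on the circle. Applied to the matrices with blocks $L_i^\dagger L_j$ and $R_i^\dagger R_j$, it gives the first claim.

Conversely, a point of $\mathcal S$ comes from a $\mathcal C$-valued measure on $-\pi<\theta_h\le\pi$. The functions~\eqref{eq:basis} are invariant under $(\theta_h,\phi_h,\chi)\to(-\theta_h,\phi_h+\pi,\chi+\pi)$, and the two shifts are rotations that preserve $\mathcal C$. The measure can therefore be folded onto $[0,\pi]$ without changing the moments. It can then be approximated by integrable densities, to which Theorem~\ref{th:region} applies.

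Thus $\mathcal S$ lies between the set $\mathcal S_0$ of moments produced by amplitudes and its closure. By Theorem~\ref{th:region}, $\mathcal S_0$ is convex and contains every small perturbation of the flat distribution. So $\mathcal S$ and $\mathcal S_0$ have the same nonempty interior.

Let $y$ be an interior point. Choose a simplex with vertices $y_r\in\mathcal S_0$ that contains $y$ in its interior, and let $M_r(c)$ be amplitudes for $y_r$. For barycentric coordinates $\tau_r$, put
\begin{equation}
M_\tau(c)=\sum_r\sqrt{\tau_r}\,e^{ir\nu c}M_r(c).
\end{equation}
As $\nu\to\infty$, the interference terms vanish by the Riemann--Lebesgue lemma. The moments of $M_\tau$ then tend to $\sum_r\tau_ry_r$, uniformly in $\tau$. Fix a large $\nu$ and truncate the partial waves at a large $J$, which changes the moments by a uniformly small amount. The result is a continuous map of the simplex that is as close to the identity as we wish. By Brouwer's theorem it takes the value $y$. This proves Theorem~\ref{th:finite}.

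For the 178 moments, $K=5$ and Eq.~\eqref{eq:toep} involves two $36\times36$ matrices. After $\mathcal L$ and $\mathcal R$ are multiplied by $|P_b|$, the test is linear in $|P_b|$ as well. The best model-independent lower bound on the polarization is thus the value of one semidefinite program.

\section{Solving for the $\Lb\to J/\psi\,ph^-$ amplitudes}
\label{sec:psi}

For the $J/\psi$ the lepton current is a pure vector, so $L=R=M/\sqrt2$ up to a sign. There are twelve complex amplitudes at each point $(m_{ph},c)$ of the Dalitz plot. The matrices $w^0$ and $u^a$ are real and symmetric, which leaves 24 local moments. The lepton mass can be kept in this section. It replaces $\delta_{ij}-l_il_j$ by $\delta_{ij}-\beta_\ell^2l_il_j$, with $\beta_\ell$ the lepton velocity, and so changes only the weights in Eq.~\eqref{eq:weights}.

We regard the local moments as quadratic forms in a real vector $x$. Then
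\begin{equation}
W(x)\equiv w^0(x)+\bm w(x)\cdot\bm\sigma=M(x)^\dagger M(x).
\end{equation}
Put $D(x)=\det M(x)$ and $Q=P_bD$. Taking the determinant gives
\begin{equation}
P_b^2\,w^0(x)^2-\bm u(x)\cdot\bm u(x)=|Q(x)|^2 .\label{eq:norm}
\end{equation}

Two ambiguities are unavoidable. One is $M\to UM$ with $U\in U(2)$. The other is $(P_b,M)\to(-P_b,\adj M^\dagger)$, which reverses $\bm w$ and extends the sign ambiguity of Ref.~\cite{Dey}. Here $\adj$ is the adjugate, which is linear on $2\times2$ matrices.

\begin{theorem}\label{th:psi}
Let $P_b\ne0$, and fix a point of the Dalitz plot.

(i) The forms $w^0,\bm u$ come from some $M$ if and only if $w^0\ge0$ and Eq.~\eqref{eq:norm} holds for some complex quadratic form $Q$.

(ii) Suppose that $w^0$ is positive definite, and that $\re D$ and $\im D$ have no common eigenvector relative to $w^0$. Then the moments determine $P_b^2$ uniquely.

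(iii) Suppose that $D$ is irreducible and that the six forms $w^0,\bm w,\re D,\im D$ are linearly independent. Then the moments and $P_b$ determine $M$ up to $M\to UM$.

The hypotheses of (ii) and (iii) hold for all $M$ outside a proper algebraic subset.
\end{theorem}

\subsection{Existence of the amplitudes}

Only sufficiency in (i) needs proof. Set $\bm w=\bm u/P_b$ and $D=Q/P_b$. By Eq.~\eqref{eq:norm},
\begin{equation}
V(x)=(w^0,\bm w,\re D,\im D)
\end{equation}
lies on the forward light cone of $\mathbb R^{1,5}$.

We use the quaternionic description of this cone. Write the columns of an amplitude as quaternions, $\alpha=M_{11}+jM_{21}$ and $\gamma=M_{12}+jM_{22}$. Then
\begin{equation}
|\alpha|^2=W_{11},\quad|\gamma|^2=W_{22},\quad\bar\alpha\gamma=W_{12}+jD .
\end{equation}
Right multiplication of $(\alpha,\gamma)$ by $SL(2,\mathbb H)$ induces every proper orthochronous Lorentz transformation of $V$~\cite{KugoTownsend}.

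The Minkowski product $\langle V(x),V(y)\rangle$ is nonnegative, symmetric and biquadratic, and it vanishes for $x=y$. Symmetric biquadratic forms have dimension 21 and quartic forms have dimension 15. Those that vanish for $x=y$ thus have dimension six, and they are spanned by products of components of $x\times y$. Hence
\begin{equation}
2\langle V(x),V(y)\rangle=F(x\times y)
\end{equation}
for a quadratic form $F\ge0$.

If $F=0$, all $V(x)$ are proportional. Then $W(x)=|Zx|^2W_0$ for a real matrix $Z$ and a constant $W_0\ge0$, and $M(x)=(\bm\sigma\cdot Zx)W_0^{1/2}$ is a solution.

Otherwise, a linear change of $x$ brings $F$ to any chosen nonnegative form of the same rank. With $\zeta=x_1+ix_2$, the amplitudes
\begin{equation}
\begin{pmatrix}x_1&x_2\\0&0\end{pmatrix},\quad\begin{pmatrix}\zeta&x_3\\0&0\end{pmatrix},\quad\begin{pmatrix}\zeta&x_3\\0&\zeta/2\end{pmatrix}\label{eq:models}
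\end{equation}
give $F=\operatorname{diag}(0,0,1)$, $\operatorname{diag}(1,1,0)$ and $\operatorname{diag}(1,1,1)$. Let $V_0$ belong to the one that matches our $F$.

Regard $V$ and $V_0$ as linear functions of the symmetric matrix $xx^T$. They pull back the Minkowski product to the same bilinear form. Their ranges contain timelike vectors and are therefore nondegenerate, so both kernels equal the null space of that form. Thus $V_0(x)\mapsto V(x)$ is an isometry between the ranges. By Witt's theorem it extends to a Lorentz transformation, which is orthochronous.

If this transformation is improper, replace $D$ by $\bar D$, which leaves $W$ unchanged. The corresponding element of $SL(2,\mathbb H)$ then turns the amplitude in Eq.~\eqref{eq:models} into the required $M$. This proves (i) and constructs the solution.

\subsection{The polarization}

Choose coordinates in which $w^0(x)=x\cdot x\equiv\omega$. The complex cone $\omega=0$ is parametrized by
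\begin{equation}
x(z)=\big(z_1^2-z_2^2,\ i(z_1^2+z_2^2),\ 2z_1z_2\big).
\end{equation}
On it, linear forms in $x$ correspond to binary quadratics, and quadratic forms modulo $\omega$ correspond to binary quartics. There Eq.~\eqref{eq:norm} reads
\begin{equation}
Q\bar Q=-\bm u\cdot\bm u ,\label{eq:octic}
\end{equation}
where $\bar Q$ has conjugated coefficients. The unknown $P_b$ has dropped out.

We now factorize this measured octic, in the spirit of Barrelet zeros~\cite{Barrelet}. For a binary form $p$, let $p^*(z)=\overline{p(-\bar z_2,\bar z_1)}$. On the cone, $\bar Q=Q^*$, and $\bar f=-f^*$ for a form $f$ linear in $x$. The eight roots fall into four antipodal pairs, and $Q$ takes one from each. A factor $p$ linear in $z$ satisfies $p^{**}=-p$, so replacing it by $p^*$ reverses the sign of $QQ^*$. Only an even number of replacements is therefore allowed. Up to a phase and conjugation, this leaves at most four traceless forms $Q_0$ that solve Eq.~\eqref{eq:octic}.

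For each of them, the real quadratic form
\begin{equation}
S=-\big(\bm u\cdot\bm u+|Q_0|^2\big)/\omega
\end{equation}
is known from the data. With $Q=Q_0+b\,\omega$, Eq.~\eqref{eq:norm} becomes
\begin{subequations}\label{eq:solve}
\begin{align}
S-\tfrac13(\tr S)\,\omega&=2\re(\bar b\,Q_0),\label{eq:solvea}\\
P_b^2&=|b|^2-\tfrac13\tr S .
\end{align}
\end{subequations}
Equation~\eqref{eq:solvea} is a system of five real linear equations for one complex number $b$. Its three consistency conditions are the hidden relations of this mode. The second equation then gives the polarization, with no fit.

To prove (ii), let $(P',Q')$ be another solution, so that
\begin{equation}
|Q'|^2-|Q|^2=\delta\,\omega^2,\qquad\delta=P'^2-P_b^2 .
\end{equation}
By hypothesis $Q$ is not a multiple of $\omega$, so the octic is nonzero. The roots of $Q'$ differ from those of $Q$ by zero, two or four replacements. We are free to conjugate $Q'$ and to change its phase.

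With zero or four replacements we may take $Q'=Q+b\,\omega$. Then $\re(\bar bQ)$ is a multiple of $\omega$. If $b\ne0$, the matrices $\re Q$ and $\im Q$ commute and share an eigenvector, which is excluded. So $b=0$ and $\delta=0$.

With two replacements, $Q=fg+a\,\omega$ and $Q'=f\bar g+b\,\omega$ for nonzero complex linear forms $f$ and $g$. We may assume that $f$ is not proportional to $\bar f$, since otherwise we are in the previous case. Subtraction gives
\begin{equation}
2\re(fh)=(\delta+|a|^2-|b|^2)\,\omega,\qquad h=\bar b\bar g-\bar ag .
\end{equation}
A complex linear form in three variables has a nonzero real zero. Evaluating at such a zero of $f$ shows that $\delta=|b|^2-|a|^2$, and hence $fh=-\bar f\bar h$.

If $h\ne0$, unique factorization gives $f\propto\bar h$, which is a combination of $g$ and $\bar g$. A real zero of $g$ is then a zero of $f$, and so a common eigenvector of $\re Q$ and $\im Q$. This is excluded. Therefore $h=0$, which gives $|a|=|b|$ and $\delta=0$.

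\subsection{Uniqueness of the amplitudes}

Let $\mathcal V$ be the $6\times6$ coefficient matrix of $V$. We first show that $\det\mathcal V$ has the same sign for all amplitudes, whenever it is nonzero. The Gram determinant of $V$ equals $-(\det\mathcal V)^2$ and depends only on $F$. Under $x\to Ax$, both $\det\mathcal V$ and $\det F$ are multiplied by $(\det A)^4$. Reducing a definite $F$ to the identity, and using continuity for the others, gives $(\det\mathcal V)^2=C^2(\det F)^2$ with a constant $C$. Both determinants are real polynomials in the entries of $M$. So $\det\mathcal V=\pm C\det F$ with one overall sign, and $\det F\ge0$ proves the claim.

Now suppose that $M'$ gives the same $W$ as $M$. Then $D'\bar D'=D\bar D$. As $D$ is irreducible, $D'$ equals $D$ or $\bar D$ up to a phase. The second choice would reverse the sign of $\det\mathcal V\ne0$, so $D'\propto D$.

Write $M^\sharp(x)=\sum_ix_iM_i^\dagger$. The polynomial identity $M'^\sharp M'=M^\sharp M$ implies
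\begin{equation}
\bar D'\,M'\adj M=D\,(\adj M'^\sharp)\,M^\sharp .
\end{equation}
The forms $D$ and $\bar D'$ are coprime, because $D$ is irreducible and $\re D$, $\im D$ are independent. So $D$ divides the quadratic entries of $M'\adj M$. Hence $M'=UM$ with $U$ constant, and $U$ is unitary because $M(x)$ is invertible for some real $x$. This proves (iii).

Finally, each hypothesis in (ii) and (iii) can fail only on an algebraic set of amplitudes. For the eigenvector condition, this is the set on which the gradients of $w^0$, $\re D$ and $\im D$ span at most a line at some $x\in\mathbb P^2$. One example therefore establishes genericity. Take
\begin{equation}
M(x)=\begin{pmatrix}x_1&x_2\\-i(x_1+2x_2)&x_3\end{pmatrix}.
\end{equation}
Here $D=x_1x_3+ix_2(x_1+2x_2)$ is irreducible and $w^0$ is positive definite. The six forms are independent, since
\begin{gather}
W_{11}=x_1^2+(x_1+2x_2)^2,\qquad W_{22}=x_2^2+x_3^2,\nonumber\\
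W_{12}=x_1x_2+i(x_1+2x_2)x_3 .
\end{gather}
The three gradients are $(2x_1+2x_2,\,2x_1+5x_2,\,x_3)$, $(x_3,0,x_1)$ and $(x_2,\,x_1+4x_2,\,0)$. Suppose that the last two are multiples of the first. If $x_3\ne0$, the last must vanish, so $x_1=x_2=0$ and the second is not parallel to the first. If $x_3=0$, then $x_1=0$, and $(1,4,0)$ is not parallel to $(2,5,0)$. This completes the proof of Theorem~\ref{th:psi}.

It follows that the 24 local moments fill a set of dimension $24+1-4=21$, in agreement with the three relations in Eq.~\eqref{eq:solvea}. Table~\ref{tab:summary} compares the two modes.

\begin{table}
\centering
\begin{tabular}{l|c|c}
 & $ph^-\ell^+\ell^-$ & $J/\psi\,ph^-$\\ \hline\hline
Real amplitude parameters & 48 & 24\\
Local moments & 36 & 24\\
Relations ($P_b$ unknown) & 0 & 3\\
Continuous ambiguities at fixed $P_b$ & 12 & 4\\
Information on $|P_b|$ & Eq.~\eqref{eq:Pmin} & Eq.~\eqref{eq:solve}\\ \hline
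\end{tabular}
\caption{The two modes at a generic point of phase space, for $P_b\neq0$ and arbitrary dihadron spins.}
\label{tab:summary}
\end{table}

\section{Outlook and further work}

We have found all constraints on the polarized $\Lb\to ph^-\ell^+\ell^-$ moments that hold independently of the dihadron spins. They can be imposed in a fit or tested on measured moments. The rare mode alone gives only a lower bound on $|P_b|$. The $J/\psi$ mode, which has the same final state, generically gives $|P_b|$ itself without a resonance model, and can therefore calibrate the rare mode.

Three limitations remain. First, the rare-mode results neglect the lepton mass, so they receive corrections of order $m_\ell^2/q^2$ and do not cover scalar or tensor currents. Second, if a particular $J_{\max}$ is assumed, our inequalities stay necessary but further constraints can appear. The spins needed in Theorem~\ref{th:finite} may exceed $K/2$.

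Third, Eq.~\eqref{eq:solve} requires a nonzero polarization and moments that resolve the Dalitz plot. Indeed, Theorem~\ref{th:rank} at real $v$ shows that any nonnegative $W$ is a sum of two terms of the form $M^\dagger M$. Averaging over unresolved structure can thus remove the three relations and leave only the bound~\eqref{eq:Pmin}. The statistical precision of the solution for realistic samples has yet to be studied.

\end{document}
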